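# DBI Galileon inflation in linearly realized SUGRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the action $K(\phi,X)-G(\phi,X)\Box\phi$ of DBI Galileon inflation in off-shell $\mathcal N=1$, $\mathcal D=4$ SUGRA with two unconstrained chiral superfields. The superspace action is nonsingular and its auxiliary fields do not propagate. The metric and all four real scalars obey second-order equations, and the given action is an exact consistent truncation. Supersymmetry may be restored in a Minkowski vacuum, provided the non-canonical couplings vanish there to a fixed finite order. The linearized fermion equations can be kept first order, and we give exact conditions for positive norm and causal propagation. A polynomial example has $n_s\simeq0.972$ and $r\simeq0.029$ at leading order in slow roll.

## I. INTRODUCTION

Galileons [1], their DBI versions [2] and the general cubic action $K-G\Box\phi$ [3,4] contain second derivatives but have second-order field equations. The cubic term can therefore dominate the friction during inflation without introducing an Ostrogradsky ghost [5]. Choudhury and Pal [6] proposed such a model in a SUGRA background. They obtained its potential from a five-dimensional brane setup and found $r\simeq0.22$–$0.25$, which is now excluded [7]. The Galileon term enters their action as a bosonic operator, and no supersymmetric completion of it is given.

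That completion has proved difficult. First-derivative actions are understood, both globally [8] and in SUGRA [9], and a ghost-free quartic Galileon exists [10]. The cubic term was supersymmetrized in [11] and coupled to SUGRA in [12]. However, Koehn, Lehners and Ovrut [13] proved that its extension cubic in one chiral superfield, with vanishing auxiliary field, is unique and has third-order equations. Amplitude methods give related obstructions [14]. One can force a completion by dividing by $(\partial\phi)^4$ [9] or by an auxiliary field [15], at the price of a singular action. The closest result to ours is that of Yamada and Yokoyama [16], who embed all Horndeski theories using nilpotent and constrained superfields. There supersymmetry is realized nonlinearly and can never be restored. They single out ghosts and propagating auxiliary fields as the obstacles to a linear realization.

In this article we remove both obstacles for the whole cubic class, using the stabilizer superfield already present in standard SUGRA inflation [17]. To our knowledge this is the first nonsingular, linearly realized embedding of a cubic Galileon in four-dimensional SUGRA in which all bosonic equations are of second order.

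Section II sets up the action. Section III states the embedding theorem and gives the construction. Section IV treats the fluctuations, and Section V compares an example with data. The superspace computations are collected in the appendices.

## II. THE BACKGROUND ACTION

We set $M_{PL}=1$ and $X=-\frac12(\partial\phi)^2$, and use the superspace conventions of [18]. The theory to be embedded is

$$
S=\int d^4x\sqrt{-g}\left[\tfrac12R+K(\phi,X)-G(\phi,X)\Box\phi\right].\tag{2.1}
$$

The prototype of a DBI Galileon is

$$
K=\frac{1-\sqrt{1-2h(\phi)X}}{h(\phi)}-V(\phi),\qquad G=\frac{g(\phi)}{2\,(1-2h(\phi)X)}.\tag{2.2}
$$

The model of [6] is of this type, with further terms in $K$ and a Coleman–Weinberg potential. It also has curvature-squared terms with constant coefficients. We omit them, because they are topological in the Gauss–Bonnet combination and give fourth-order equations in any other.

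An integration by parts moves $G(\phi,0)$ into $K$. We then write

$$
K=X-f^2+f^{\,n}\hat K(\phi,X),\qquad G=f^{\,n}X\,\hat G(\phi,f^2X).\tag{2.3}
$$

Here $f(\phi)$ is real analytic, $\hat K$ and $\hat G$ are smooth, and $\hat G$ is analytic in its second argument.

If $f$ has no zeros, (2.3) holds for every $n$ and restricts nothing beyond the analyticity of $G$ in $X$. This covers the model of [6], with $f=\sqrt V$, wherever its potential is positive. If $f$ has zeros, (2.3) says that the non-canonical terms switch off there. For (2.2) with $V=f^2$, it is enough that $h$ and $g'$ be divisible by $f^n$.

We start from old minimal SUGRA with chiral superfields $\Phi^i=(\Phi,S)$. Their scalars are $A^i=(A,s)$, with $A=(\phi+i\xi)/\sqrt2$, and their fermions are $(\chi,\chi^S)$. The two-derivative Lagrangian $\mathcal L_0$ is defined by [17]

$$
\mathcal K=-\tfrac12(\Phi-\bar\Phi)^2+S\bar S,\qquad W=-S\,f(\sqrt2\,\Phi).\tag{2.4}
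$$

We do not perform the Weyl rescaling. The auxiliary fields $F^i,M,b_a$ of $\mathcal L_0$ take the values [9,18]

$$
u^i=-e^{\mathcal K/3}\,\overline{D_iW},\qquad M_0=-3e^{\mathcal K/3}W-\mathcal K_{\bar\jmath}\,\bar u^{\bar\jmath},\qquad b_0=\tfrac i2\left(\mathcal K_i\,\partial A^i-\text{c.c.}\right).\tag{2.5}
$$

Let $\Delta$ denote their deviations from these values. The bosonic part of $\mathcal L_0$ is $\mathcal L_0^{\rm on}+\mathcal H_0(\Delta)$, where $\mathcal H_0$ is a nondegenerate quadratic form. With $\bar f=f(\sqrt2\bar A)$, we define

$$
u\equiv u^S=e^{\mathcal K/3}(1+|s|^2)\bar f,\qquad q\equiv\frac{u^\Phi}{u^S}=\frac{\bar s}{1+|s|^2}\left(\sqrt2\,\frac{\bar f'}{\bar f}+A-\bar A\right).\tag{2.6}
$$

We call $s=\xi=0$ the *inflationary slice*. On it $\mathcal K$, $\mathcal K_i$, $q$, $M_0$ and $b_0$ vanish, $u=f$, and $\mathcal L_0^{\rm on}=\frac12R+X-f^2$.

## III. MODELING INFLATION FROM THE SUPERSYMMETRIC DBI GALILEON

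Let $[\mathbb L]_D$ denote the D-term of a superfield $\mathbb L$ in curved superspace.

**Theorem.** *Let $K$ and $G$ have the form (2.3) with $n\ge8$. There is a superfield $\mathbb L$ such that $\mathcal L=\mathcal L_0+([\mathbb L]_D+{\rm c.c.})$ has the following properties.*

1. *$\mathbb L$ contains finitely many derivatives. It is regular at $F^i=0$, at $\partial A^i=0$ and at the zeros of $f$. If $K$ and $G$ are polynomial in $X$, it is polynomial in all derivatives of the superfields.*
2. *The auxiliary fields enter the bosonic Lagrangian polynomially and without derivatives. The values (2.5) solve their equations exactly.*
3. *On this branch the metric and all four real scalars obey second-order equations, also away from the slice. The slice is a consistent truncation whose action is exactly (2.1). Every real zero of $f$ is a supersymmetric Minkowski vacuum.*
4. *If $n\ge23$, $\mathbb L$ can be chosen so that, around every solution of (2.1) and wherever $f\neq0$, the quadratic fermion action in the gauge $\chi^S=0$ is that of $\mathcal L_0$.*

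The action is defined wherever $\hat K$ is defined and $f$ and $\hat G$ continue holomorphically. This is an open neighborhood of the slice, and the whole field space for polynomial data. The exponents 8 and 23 are sufficient, but we do not claim that they are optimal.

The construction occupies the rest of this section. We work at $u\ne0$ and remove the poles in Appendix B. Part 4 is proved in Appendix C.

**The building blocks.** Set

$$
v=\partial s,\qquad w=\partial A-q\,v,\qquad B=\Box A-q\,\Box s,
$$

$$
y=F^S=u(1+\eta),\qquad \delta=F^\Phi-qy,\qquad \omega=F^S\partial A-F^\Phi\partial s=yw-\delta v.\tag{3.1}
$$

Both $\eta$ and $\delta$ are linear in $\Delta$. The Galileon will be built from $w$ and $B$, which reduce on the slice to $\partial\phi/\sqrt2$ and $\Box\phi/\sqrt2$.

We write $O_1$ and $O_2$ for expressions that contain no derivatives of auxiliary fields and vanish at $\Delta=0$ to first and second order. Their coefficients may contain derivatives of the scalars. Adding an $O_2$ term changes neither the solution $\Delta=0$ nor the field equations on it. We write $\ell\approx0$ if $\ell$ is the bosonic part of a D-term, up to a total derivative and an $O_2$ term. Our task is to show that the Galileon is $\approx0$.

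Every covariant bosonic expression $T$ is the lowest component of a superfield, which we also call $T$. Let $\doteq$ denote the bosonic part, up to a nonzero constant and a total derivative. Appendix A establishes, for arbitrary $T$,

$$
\left[(\mathcal DS)^2(\bar{\mathcal D}\bar S)^2\,T\right]_D\doteq \mathcal N\,T,\qquad \mathcal N=|y|^4-2|y|^2\,v\cdot\bar v+v^2\bar v^2,\tag{3.2}
$$

$$
\left[(\mathcal DS)^2(\mathcal D\Phi)^2\,T\right]_D\doteq\Omega\,T,\qquad \Omega=\omega^2,\tag{3.3}
$$

$$
\left[(\mathcal DS)^2(\mathcal D\Phi\,\sigma^a\bar\Xi)\,\mathcal D_aS\;T\right]_D\doteq\Gamma\,T.\tag{3.4}
$$

The first formula is known [8,9]. The operator in the second vanishes identically for a single chiral superfield, which is why $S$ is needed. In the third,

$$
\bar\Xi=-\tfrac14\left(\bar{\mathcal D}\mathcal D^2\Phi-q\,\bar{\mathcal D}\mathcal D^2S\right)-u\,q_{\bar\jmath}\,\bar{\mathcal D}\bar\Phi^{\bar\jmath},
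$$

where subscripts on $q$ denote derivatives with respect to the scalars. Its result is

$$
\Gamma=u^2(w\cdot v)(B+T_*)+u^2k_1v^2w^2-\Lambda\cdot\partial\delta+O_1,\tag{3.5}
$$

with

$$
\Lambda=y\left[2(w\cdot v)v-v^2w\right]-\delta\,v^2v,\qquad k_1=q_A-\frac{\bar M_0}{3u},\qquad k_2=q_s+qq_A,
$$

$$
T_*=ic_1\,b_0\cdot w-u\,q_{\bar\jmath}\,\bar u^{\bar\jmath}-2k_1\,w\cdot v-k_2v^2.\tag{3.6}
$$

The real constant $c_1$ comes from the standard tensor calculus, and its value plays no role. The expression $T_*$ contains only first derivatives and no auxiliary fields.

We need one more invariant. Let $T_{ijkl}$ be symmetric in $ij$ and in $kl$. Suppose it is a polynomial in $F^\Phi,F^S$, with coefficients depending on the scalars, that vanishes to third order at $F^i=u^i$. Then

$$
\left[\mathcal D\Phi^i\mathcal D\Phi^j\,\mathcal D_a\Phi^k\mathcal D^a\Phi^l\,T_{ijkl}\right]_D\doteq T_{ijkl}\,(\partial A^i\cdot\partial A^j)(\partial A^k\cdot\partial F^l)+O_2.\tag{3.7}
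$$

**The terms in $K$ and the higher terms in $G$.** Let $\mathcal N_0$ and $\Omega_0=u^2w^2$ be the values of $\mathcal N$ and $\Omega$ at $\Delta=0$. We have

$$
\Omega_0^2=\Omega\,(2\Omega_0-\Omega)+(\Omega-\Omega_0)^2,
$$

and likewise for $\mathcal N$. The first term is of the form (3.3), and the second is $O_2$. Hence, for every $T$ free of auxiliary fields,

$$
\Omega_0^2\,T\approx0,\qquad \mathcal N_0^2\,T\approx0.\tag{3.8}
$$

The second relation will supply $\hat K$. The first supplies every part of $G$ of order $X^2$ or higher.

**The cubic Galileon.** The term $X\Box\phi$ has too few derivatives to be reached by (3.8). Let $\kappa$ be any function of the scalars. From (3.1),

$$
(1-2\eta)\,u^{-2}\Omega=w^2-2u^{-1}\delta\,(w\cdot v)+O_2,\qquad u^{-2}\delta\,\Omega=\delta\,w^2+O_2.
$$

The term linear in $\delta$ in the first relation would displace the auxiliary field by an amount containing $\Box A$. We cancel it with (3.5), which gives the identity

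$$
\begin{aligned}
\kappa\,w^2(B+T_*)={}&\kappa u^{-2}\,\Omega\left[(1-2\eta)(B+T_*)-2u^{-1}k_1v^2\delta\right]\\
&+2\kappa u^{-3}(1-\eta)\,\delta\,\Gamma+Z+O_2,
\end{aligned}\tag{3.9}
$$

$$
Z=2\kappa u^{-3}(1-\eta)\,\delta\,\Lambda\cdot\partial\delta.
$$

The first two terms are the D-terms (3.3) and (3.4). It remains to remove the derivative of the auxiliary field in $Z$. Inserting $\Lambda$, we find

$$
Z=2\kappa u^{-3}\left\{u(1-\eta^2)\left[(w\cdot v)v-\tfrac12v^2w\right]\cdot\partial(\delta^2)-\tfrac13(1-\eta)\,v^2\,v\cdot\partial(\delta^3)\right\}.
$$

The terms without $\eta$ become $O_2$ after an integration by parts. Among the terms with $\eta$, we integrate by parts the two in which the derivative is contracted with $v$. Up to a total derivative and $O_2$, this leaves

$$
2\kappa u^{-3}\left\{\left[2\eta\delta^2(w\cdot v)-\frac{\delta^3v^2}{3u}\right]v\cdot\partial y+u\,\eta^2\delta\,v^2\;w\cdot\left(\partial F^\Phi-q\,\partial y\right)\right\}.\tag{3.10}
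$$

Each coefficient is cubic in $(\eta,\delta)$. With $\lambda_i=(1,-q)$, the last scalar product is $\lambda_k\lambda_l\,\partial A^k\cdot\partial F^l$, which is symmetric in $kl$. The same holds for $v\cdot\partial y$. Thus (3.10) has the form (3.7), so $Z\approx0$ and

$$
\kappa\,w^2(B+T_*)\approx0.\tag{3.11}
$$

**The complete action.** We take $\kappa=u^n\hat G(\phi,0)/\sqrt2$ in (3.11). The difference $\hat G(\phi,-\Omega_0)-\hat G(\phi,0)$ is divisible by $\Omega_0$, so (3.8) provides the rest of $G$. Let $\mathbb L$ be the sum of the corresponding superfields and of the superfield for the last line of the following equation. The bosonic Lagrangian is then

$$
\begin{aligned}
\mathcal L_B={}&\mathcal L_0^{\rm on}+\left\{\frac{u^nw^2}{\sqrt2}\left[\hat G(\phi,-u^2w^2)\,B+\hat G(\phi,0)\,T_*\right]+{\rm c.c.}\right\}\\
&+\mathcal N_0^2\,f^{\,n-8}\left[\hat K(\phi,X)-2ff'X\hat G(\phi,0)\right]+O_2.
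\end{aligned}\tag{3.12}
$$

This proves part 2.

On the slice we have $w^2=-X$, $\mathcal N_0=f^4$ and, by (2.6), $T_*=-\sqrt2ff'$. The terms in $ff'$ cancel, and (3.12) becomes (2.1).

At $\Delta=0$, (3.12) is invariant under $s\to-s$. Under this map $q$, $v$, $u^\Phi$, $M_0$ and $k_1$ are odd, while $u$, $w$, $B$ and $T_*$ are even. It is also invariant under $(A,s)\to(\bar A,\bar s)$, which exchanges the braces with their conjugate. The slice is the fixed set of these two symmetries, so the truncation is consistent. At a constant configuration with $f=s=0$, all auxiliary fields and all fermion variations vanish. This is the supersymmetric vacuum.

It remains to check the order of the equations. Let $\varphi^I$ be the four real scalars, and write $w=\lambda_I\partial\varphi^I$ and $B=\lambda_I\Box\varphi^I$. Apart from the Einstein term, second derivatives occur in (3.12) only as $\mathcal G(\varphi,w^2)B$ and its conjugate. Varying $\varphi^I$ produces third derivatives in $\lambda_I\Box\mathcal G$ and in $-2\nabla_a(\lambda_I\mathcal G'w^aB)$, where $\mathcal G'=\partial\mathcal G/\partial w^2$. Their sum is

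$$
2\mathcal G'\lambda_I\lambda_J\,w^a\left(\Box\nabla_a-\nabla_a\Box\right)\varphi^J=2\mathcal G'\lambda_I\lambda_J\,w^aR_{ab}\nabla^b\varphi^J.\tag{3.13}
$$

Varying the metric differentiates $\mathcal G$ only once. All equations are therefore of second order, and (3.12) belongs to the multi-Galileon class of [19]. This proves part 3.

The branch $\Delta=0$ can also be kept isolated. At a supersymmetric vacuum the quadratic form of the auxiliary fields is $\mathcal H_0$, because the added terms are at least quartic in the fields. Elsewhere we may add the D-term $z_0f^{2n}\mathcal N\mathcal H_0$, which is itself $O_2$. For large $z_0$ it makes the form nondegenerate on any given compact set of slice configurations with $f\ne0$.

There is no conflict with [13], which assumes one chiral superfield and $F=0$. Our Galileon is the holomorphic one that [13] shows to be unobtainable under those assumptions, with $\partial A$ replaced by $w$.

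## IV. QUANTUM FLUCTUATIONS AND OBSERVABLE PARAMETERS

Consider a flat FLRW solution of (2.1). The two discrete symmetries separate the fluctuations of $(\phi,g_{ab})$ from those of the partner scalars.

**Curvature and tensor modes.** These are exactly the fluctuations of (2.1). Tensor modes have the Einstein action. The curvature perturbation has the action [4]

$$
S_2=\int dt\,d^3x\,a^3Y_S\left[\dot\zeta^2-\frac{c_s^2}{a^2}(\partial\zeta)^2\right],\qquad Y_S=3+\frac{\Sigma}{\Theta^2},\qquad Y_Sc_s^2=\frac1a\frac{d}{dt}\frac a\Theta-1,\tag{4.1}
$$

where $\Theta=H-\dot\phi XG_X$ and

$$
\Sigma=XK_X+2X^2K_{XX}+6H\dot\phi\left(2XG_X+X^2G_{XX}\right)-2XG_\phi-2X^2G_{\phi X}-3H^2.
$$

With $\epsilon_s=Y_Sc_s^2$, the leading slow-roll observables are

$$
\mathcal P_\zeta=\frac{H^2}{8\pi^2\epsilon_sc_s},\qquad r=16\,\epsilon_sc_s.\tag{4.2}
$$

**Partner scalars.** The fields $\pi\in\{\xi,\,{\rm Re}\,s,\,{\rm Im}\,s\}$ have three different pairs of parities, so they do not mix. Each obeys a second-order equation with a kinetic, a gradient and a mass coefficient.

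The holomorphic Galileon contributes to the kinetic term of $\xi$ with the opposite sign to that of $\phi$. This must be compensated when the Galileon dominates. By (3.8) we may add to (3.12) the term

$$
\tfrac12\,\mathcal N_0^2f^{\,n}\sum_\pi\left[-z_1^\pi(\phi)(\partial\pi)^2+z_2^\pi(\phi)(\partial\phi\cdot\partial\pi)^2-z_3^\pi(\phi)\,\pi^2\right].\tag{4.3}
$$

It preserves the symmetries, the truncation and the order of the equations. Along any finite stretch of the solution with $f\neq0$ and $\dot\phi\ne0$, the functions $z^\pi_{1,2,3}$ set the three coefficients independently. We choose them so that every partner has positive kinetic energy, a real subluminal speed and a mass above $H$.

**Fermions.** On the slice, $W$, $D_\Phi W$ and the mass of $\chi$ vanish. By part 4 of the theorem, the quadratic Lagrangian in the gauge $\chi^S=0$ is [18]

$$
\mathcal L_F=\varepsilon^{klmn}\bar\psi_k\bar\sigma_l\nabla_m\psi_n-i\bar\chi\bar\sigma^m\nabla_m\chi-\tfrac12\left(\partial_n\phi\;\chi\sigma^m\bar\sigma^n\psi_m+{\rm h.c.}\right).\tag{4.4}
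$$

We analyze it by the method of [20]; related gravitino and goldstino speeds appear in [21].

Expression (4.4) is also the fermion Lagrangian of SUGRA with one free massless chiral multiplet. Its variation under the supersymmetry of that theory is therefore proportional to the bosonic equations of that theory. On solutions of (4.4) this yields the algebraic constraint

$$
\mathcal T^{mn}\bar\sigma_m\psi_n\propto\Box\phi\;\bar\chi,\qquad \mathcal T_{mn}=R_{mn}-\tfrac12g_{mn}R-\partial_m\phi\,\partial_n\phi-g_{mn}X.\tag{4.5}
$$

On our background $\mathcal T$ has the perfect-fluid form, with

$$
\rho_\psi=3H^2-X,\qquad p_\psi=-2\dot H-3H^2-X.
$$

For $\rho_\psi\ne0$, (4.5) determines $\psi_0$.

On a characteristic surface with non-null normal $k_m$, the principal parts of the field equations force the jump of $\nabla\chi$ to vanish. They also force the jump of $\nabla_m\psi_n$ to be $k_mk_n\varepsilon$ for some spinor $\varepsilon$. Then (4.5) requires $\mathcal T^{mn}k_n$ to be null. The fermion speeds are thus 1 and

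$$
c_\psi=\frac{|p_\psi|}{\rho_\psi}.\tag{4.6}
$$

Appendix C shows that, for $H\neq0$, the norm is positive exactly when $\rho_\psi>0$. The fermions therefore have positive norm and propagate causally if and only if

$$
X<3H^2\qquad\text{and}\qquad X\le-\dot H\le3H^2.\tag{4.7}
$$

During inflation, (4.7) reduces to $X\le-\dot H$. This says that the non-canonical terms satisfy the null energy condition.

## V. PARAMETER ESTIMATION AND CONFRONTATION WITH DATA

The theorem allows a supersymmetric vacuum when the Galileon switches off rapidly there. A rapid switch-off is also known to reconcile the quadratic potential with observations and to avoid the gradient instability after inflation [22,23].

We take $f=m\phi/\sqrt2$, $\hat K=0$ and constant $\hat G$, with $n$ odd. Then

$$
V=\tfrac12m^2\phi^2,\qquad G=-g(\phi)X,\qquad gV'=(\phi/\phi_c)^{2\nu},\qquad \nu=\tfrac12(n+1).\tag{5.1}
$$

The rest of this section is at leading order in slow roll. Let $Q=3Hg|\dot\phi|$ be the ratio of Galileon friction to Hubble friction. The field equation is $3H|\dot\phi|(1+Q)=V'$ [5,22], which gives

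$$
Q(1+Q)=\left(\frac{\phi}{\phi_c}\right)^{2\nu},\qquad \epsilon\equiv-\frac{\dot H}{H^2}=\frac{X(1+Q)}{H^2}=\frac{2}{\phi^2(1+Q)}.\tag{5.2}
$$

Since $Q\geq0$, the fermion conditions (4.7) hold. Equation (4.1) gives

$$
c_s^2=\frac{3+4Q}{3(1+2Q)},\qquad \epsilon_s=\frac{3+4Q}{3(1+Q)}\,\epsilon,\tag{5.3}
$$

so the curvature mode is stable and subluminal. Differentiating (4.2) with $d\ln\phi^2/d\ln a=-2\epsilon$, we obtain

$$
1-n_s=2\epsilon\left\{2+\nu\,\frac{Q(1+Q)}{1+2Q}\left[\frac2{1+Q}+\frac1{1+2Q}-\frac6{3+4Q}\right]\right\}.\tag{5.4}
$$

For $Q\gg1$ these relations reduce to

$$
r=\frac{128\sqrt6}{9}\,\frac{1-n_s}{n+9}.\tag{5.5}
$$

At fixed tilt, the large exponents that suffice for the theorem therefore lower $r$.

The number of e-folds is $N=\frac14\int_2^{\phi_*^2}(1+Q)\,d\phi^2$. For $Q_*\gg1$ it is

$$
N\simeq\frac{\phi_*^2}{4}\left[\frac12+\frac{2\sqrt{Q_*(1+Q_*)}}{\nu+2}\right]+\frac{\phi_c^2}{4}I_\nu-\frac12,\tag{5.6}
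$$

$$
I_\nu=\int_0^\infty\left(\sqrt{\tfrac14+t^\nu}-t^{\nu/2}\right)dt=\frac{\Gamma(1+\frac1\nu)\,\Gamma(\frac12-\frac1\nu)}{2^{1+2/\nu}\sqrt\pi\,(1+\frac2\nu)}.
$$

Table I evaluates these formulas for $n=25$, for which all four parts of the theorem apply and $I_{13}\simeq0.44$. We choose $\phi_*^2=90$ and $Q_*=12$, and fix $m$ by $\mathcal P_\zeta=2.1\times10^{-9}$.

| $\phi_c$ | $m$ | $N$ | $n_s$ | $r$ | $c_s^2$ | $1-c_\psi$ |
|---|---|---|---|---|---|---|
| 7.8 | $4.5\times10^{-6}$ | 55 | 0.972 | 0.029 | 0.68 | $1\times10^{-3}$ |

*Table I. Slow-roll predictions of the model (5.1).*

The tensor amplitude satisfies $r<0.036$ [7]. The tilt lies between the Planck value $0.9649\pm0.0042$ [24] and the combined ACT value $0.9743\pm0.0034$ [25], within two standard deviations of each. This is a comparison with published intervals, not a likelihood analysis.

Inflation ends at $\phi\simeq\sqrt2$, where $gV'<10^{-19}$. The inflaton then oscillates as a canonical field about a supersymmetric Minkowski vacuum.

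## VI. SUMMARY AND OUTLOOK

We have given the DBI Galileon action of [6], and every action of the form (2.3), a nonsingular completion in linearly realized $\mathcal N=1$, $\mathcal D=4$ SUGRA. The auxiliary fields keep their two-derivative values, all bosonic equations are of second order, and the linearized fermion equations are of first order. Unlike the nonlinear realization [16], the theory can relax to a vacuum with unbroken supersymmetry.

The result is classical and four-dimensional. We have not derived the superspace operators from a brane construction or studied their loop corrections. As in [9], the polynomial equations for the auxiliary fields can have other branches, about which we claim nothing. The fermions have been controlled only at quadratic order, around solutions on the slice with $f\neq0$.

Two questions remain open. The first is the lowest order to which $G$ must vanish at a supersymmetric vacuum. The second is whether (3.9) has an analogue for the quartic and quintic terms of the full DBI Galileon [2].

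## APPENDIX A

Here we derive the invariants used in Section III.

**Four spinor factors.** Set the fermions to zero. The D-term of a product of four anticommuting superfields and a superfield $T$ is then nonzero only when each spinor derivative in $\mathcal D^2\bar{\mathcal D}^2$ acts on a different anticommuting factor [9]. The other terms in the density formula have fewer spinor derivatives and drop out. We may therefore replace each factor by a linear form in Grassmann variables $\theta,\bar\theta$ and extract the coefficient of $\theta^2\bar\theta^2$.

For a vector $p$ define $\hat p=i\sigma^ap_a$ and $\tilde p=i\bar\sigma^ap_a$. Then $\tilde p$ is the adjugate of $\hat p$, and

$$
\det\hat p=p^2,\qquad \hat p\,\tilde p'+\hat p'\,\tilde p=2\,p\cdot p'.
$$

For chiral $U$, the transformation laws of its fermion give the linear forms

$$
\mathcal DU\to F_U\,\theta+\widehat{\partial U}\,\bar\theta,\qquad \bar{\mathcal D}\bar U\to\bar F_U\,\bar\theta+\widetilde{\partial\bar U}\,\theta.\tag{A1}
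$$

The factor $(\mathcal DS)^2$ is $y^2$ times a delta function that sets $\theta=-\hat v\bar\theta/y$. The results are polynomial in $y$, so they also hold at $y=0$. After this substitution,

$$
\mathcal D\Phi\to\hat\omega\,\bar\theta/y,\qquad \bar{\mathcal D}\bar S\to\left(\bar y-\tilde{\bar v}\,\hat v/y\right)\bar\theta.
$$

Taking determinants gives (3.3) and (3.2). If $\bar\Xi\to\beta\bar\theta+\tilde\alpha\theta$ for a scalar $\beta$ and a vector $\alpha$, the same substitution gives (3.4) with

$$
\Gamma=\tfrac12{\rm tr}\left[\tilde\omega\hat v\left(y\beta-\tilde\alpha\hat v\right)\right]=y\beta\,(\omega\cdot v)-\Lambda\cdot\alpha,\qquad \Lambda=2(\omega\cdot v)v-v^2\omega.\tag{A2}
$$

To find $\beta$ and $\alpha$, let $\mathscr R$ be the chiral curvature superfield. The superfield $\bar\Sigma[U]=-\frac14(\mathcal D^2-8\bar{\mathscr R})U$ is antichiral. Its lowest and highest bosonic components are [18, Ch. XXI]

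$$
F_U-\tfrac13\bar MU,\qquad \Box U+ic_1\,b\cdot\partial U+c_2MF_U+\mathcal C\,U.
$$

Here $c_1,c_2$ are real constants and $\mathcal C$ is independent of $U$. Since

$$
-\tfrac14\bar{\mathcal D}\mathcal D^2U=\bar{\mathcal D}\bar\Sigma[U]-U\,\bar{\mathcal D}\bar\Sigma[1],
$$

the terms in $\mathcal C$ and $\partial\bar M$ cancel when we apply (A1). For the spinor $\bar\Xi$ of Section III this gives

$$
\begin{aligned}
\beta&=B+ic_1\,b\cdot w+c_2M\delta-u\,q_{\bar\jmath}\bar F^{\bar\jmath},\\
\alpha&=\partial\delta+y\,\partial q-\tfrac13\bar Mw-u\,q_{\bar\jmath}\,\partial\bar A^{\bar\jmath}=\partial\delta+u\,(k_1w+k_2v)+O_1.
\end{aligned}
$$

At $\Delta=0$ we have

$$
\Lambda\cdot w=u\left[2(w\cdot v)^2-v^2w^2\right],\qquad \Lambda\cdot v=u\,v^2(w\cdot v).
$$

Substituting into (A2) yields (3.5) and (3.6).

As a check, take flat space and static configurations in the $(x^1,x^2)$ plane with $F^i=(\partial_1-i\partial_2)A^i$. These preserve a supercharge, so every D-term must reduce to a total derivative on them. Indeed $\mathcal N$, $\Omega$ and $\Gamma$ all vanish there.

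**Two spinor factors.** In (3.7), two spinor derivatives must act on $\mathcal D\Phi^i\mathcal D\Phi^j$, so at most two reach $T_{ijkl}$. In the bosonic sector those two must act on the same argument. Every term therefore contains $T_{ijkl}$ or one of its first partial derivatives, and vanishes to second order at $\Delta=0$. We need only identify the terms with differentiated auxiliary fields.

Assign weight 0 to $\Phi^i$ and weight $\frac12$ to a spinor derivative. A monomial of $T_{ijkl}$ of degree $d$ in the $F^i$ gives a D-term of weight $5+d$. This D-term has $4+d$ factors that are linear in the chiral multiplets and vanish for constant superfields. Each of them has weight at least 1 in the bosonic sector.

Exactly one unit of weight is left over. It can be spent on one extra derivative, on a factor $M$, $\bar M$ or $b_a$, or on differentiating the scalar-dependent coefficients. The terms containing $\partial F^i$ are therefore those of flat superspace with constant coefficients, and no other auxiliary field is differentiated.

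In that case $C=\partial\Phi^k\cdot\partial\Phi^l$ is chiral and $T$ is antichiral. For chiral $U,V$ we use

$$
\tfrac12DU\,DV=U\,\mathbb F_V+V\,\mathbb F_U-\mathbb F_{UV},\qquad \mathbb F_U=-\tfrac14D^2U.
$$

For chiral $P$ and $P'$, the bosonic part of $[P\bar P']_D$ is $F_P\bar F_{P'}+\bar P'\Box P$ up to a divergence. The highest component of $\mathbb F_U$ is $\Box U$. Combining these facts gives

$$
\begin{aligned}
\tfrac14\left[DU\,DV\,C\,T\right]_D={}&C\,F_UF_V\,\frac{\partial T}{\partial F^m}\Box A^m+T\,C\left(F_U\Box V+F_V\Box U\right)\\
&+T\,\partial C\cdot\left(F_U\partial V+F_V\partial U\right)-T\,F_C\;\partial U\cdot\partial V.
\end{aligned}\tag{A3}
$$

The omitted term is the divergence of a vector proportional to $T$. Restoring the scalar dependence of $T$ in that divergence produces only $O_2$ terms. The only differentiated auxiliary fields in (A3) are those in

$$
F_C=\partial A^k\cdot\partial F^l+\partial A^l\cdot\partial F^k.
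$$

This proves (3.7).

## APPENDIX B

Here we prove part 1 of the theorem. By (2.6), $u$ is $\bar f$ times a nowhere vanishing function. All singularities in Section III are therefore poles in $u$, and holomorphic derivatives do not raise their order.

The quantities $q$, $w$, $B$, $\delta$, $\eta$, $k_1$, $k_2$ and $\bar\Xi$ have at most simple poles, and $T_*$ has at most a double pole. The quantities $\Omega_0$ and $\mathcal N_0$ are regular. Leaving out the factor $\kappa$, the superfields used for (3.11) have the following pole orders.

| Superfield | Used in | Pole order at most |
|---|---|---|
| (3.3) | first term of (3.9) | 5 |
| (3.4) | second term of (3.9) | 6 |
| (3.7) | (3.10) | 7 |

The vectors discarded in the integrations by parts also have poles of order at most 7. Since $\kappa\propto u^n$, all these expressions are regular for $n\ge7$.

The remaining part of $G$ requires the multiplier $u^{n-2}B$, which is regular for $n\ge3$. The last line of (3.12) requires $f^{n-8}$. Hence $\mathbb L$ is regular for $n\ge8$, and the identities of Section III extend to $u=0$ by continuity. Derivatives of the superfields enter non-polynomially only through $\hat K$ and $\hat G$.

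## APPENDIX C

**The fermionic counterterm.** Take $\mathbb L$ as constructed above, including (4.3) and the term in $z_0$. Because $\Delta=0$ is a stationary point of the bosonic action, the quadratic fermion action is obtained by substituting $\Delta=0$. On the slice, the supersymmetry variation of $\chi^S$ is $\sqrt2f$ times the parameter. We may therefore set $\chi^S=0$ wherever $f\ne0$.

In this gauge the added action has a quadratic part $\mathcal B$. It is a covariant bilinear in $\chi$, $\psi_a$, their conjugates and their derivatives. We now show that $\mathcal B$ is the lowest component of a superfield, adapting the unitary-gauge idea of [15,16].

To linear order in the fermions, on the slice and in this gauge, $\mathcal D\Phi|=\sqrt2\chi$ and

$$
\Psi_a|=\psi_a,\qquad \Psi_a\equiv-f^{-1}\mathcal D_a\mathcal DS.
$$

For any fermionic superfield $\Upsilon$, the definition of the supercovariant derivative gives

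$$
\nabla_a\left(\Upsilon|\right)=\left(\mathcal D_a+\tfrac12\Psi_a\mathcal D+\tfrac12\bar\Psi_a\bar{\mathcal D}\right)\Upsilon\,\Big|.
$$

Iterating this relation promotes $\mathcal B$ to a superfield $\mathbb B$. Each gravitino and each derivative of a fermion costs at most one factor $f^{-1}$. Terms in which a spinor derivative acts on $f^{-1}$ are of higher order in the fermions and can be dropped.

With the normalization of (3.2), we add

$$
-\left[(\mathcal DS)^2(\bar{\mathcal D}\bar S)^2\,f^{-4}\,\mathbb B\right]_D.\tag{C1}
$$

This term has no bosonic part, so parts 2 and 3 are unaffected. When $\chi^S=0$, all four spinor derivatives must act on the explicit spinors. On the slice they give $f^4$, so (C1) cancels $\mathcal B$ exactly.

It remains to check that (C1) is regular. Every term of $\mathbb L$ is a regular expression times $u^{n-8}$ or $f^{n-8}$. The four spinor derivatives lower this power by at most four, so $\mathcal B$ is divisible by $f^{n-12}$.

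Each elementary superfield in $\mathbb L$ has weight at most 2, and the D-term adds weight 2. The two fermions come from at most two such factors, and each fermion has weight $\frac12$. They therefore carry at most five derivatives in total. Promoting them costs at most $f^{-7}$, and (C1) has a further $f^{-4}$. Thus (C1) is regular for $n\ge23$, which proves part 4.

**The norm.** In an orthonormal frame, the time-derivative terms of (4.4) define the Hermitian form

$$
\sum_{i=1}^3|\psi_i|^2-|\vartheta|^2+|\bar\chi|^2,\qquad \vartheta=\sigma_i\psi_i.
$$

Take a mode with momentum $k$ along the third axis, and set $\tau_\pm=\sigma_1\psi_1\pm\sigma_2\psi_2$. Then

$$
|\psi_1|^2+|\psi_2|^2=\tfrac12\left(|\tau_+|^2+|\tau_-|^2\right),\qquad |\psi_3|^2=|\vartheta-\tau_+|^2.
$$

The form becomes

$$
\tfrac12|\tau_-|^2+\tfrac32|\tau_+|^2-2\,{\rm Re}\,\tau_+^\dagger\vartheta+|\bar\chi|^2.
$$

After a constant phase is absorbed in $\bar\chi$, the equation for $\bar\psi_0$ is the constraint

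$$
H\vartheta=\pm\,i\,\frac ka\,\sigma_3\tau_++\tfrac12\dot\phi\,\bar\chi.
$$

The sign depends on conventions and is irrelevant, since the first term does not contribute to ${\rm Re}\,\tau_+^\dagger\vartheta$. Eliminating $\vartheta$ and completing the square gives

$$
\tfrac12|\tau_-|^2+\left|\bar\chi-\frac{\dot\phi}{2H}\tau_+\right|^2+\frac{3H^2-X}{2H^2}\,|\tau_+|^2.\tag{C2}
$$

For every $k$, this is positive definite if and only if $3H^2>X$.
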